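\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pbox}{(\mathcal P)}
\newcommand{\Pasymp}{(\mathcal P^*)}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Polynomial ballisticity conditions on one scale]
{Polynomial Ballisticity Conditions\\ for Random Walk in Random Environment:\\ A One-Scale Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sznitman's condition $(T')$ for random walk in a uniformly elliptic i.i.d.\
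environment asks for stretched exponential decay of backward slab exit
probabilities. Berger, Drewitz and Ram\'irez showed that it follows from a
polynomial bound of degree $M>15d+5$, which may be imposed either
asymptotically or on one finite box.

We give a short and self-contained proof of their theorem. It uses boxes of a
single size, and needs neither an induction over scales nor the effective
criterion. The main step is a deterministic lemma which bounds a subharmonic
function by a product of local odds ratios along one path.

The argument works for $M\ge 5d$ and yields exponential decay. In particular,
it also reproves the theorem of Guerra and Ram\'irez that $(T')$ is equivalent
to $(T)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result Theorem \ref{thm:main}\\
(Polynomial decay implies exponential decay)}

\subsection{Introduction}

A random walk in random environment (RWRE) is a Markov chain on $\Z^d$ whose
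transition probabilities are themselves drawn at random, once and for all. It
is a basic model of motion in a disordered medium. On $\Z$, hitting
probabilities have explicit expressions in terms of products of the odds of
stepping left rather than right, and from these Solomon \cite{Sol75} derived
criteria for transience and for positive speed.

In higher dimensions there are no such formulas. Much of the quantitative
theory rests instead on the conditions $(T)$ and $(T')$ of Sznitman
\cite{Szn01,Szn02}, which express that long excursions against a given
direction are very unlikely. Berger, Drewitz and Ram\'irez \cite{BDR14}
discovered that a polynomial bound on such excursions improves itself to
$(T')$. The purpose of this note is to show that this phenomenon has an
elementary explanation: a one-sided version of the one-dimensional product
formula holds in every dimension, along a suitably chosen path.

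\subsection{Basic notation and known results}

An \emph{environment} is a family $\omega=(\omega(x,\cdot))_{x\in\Z^d}$ of
probability vectors indexed by the $2d$ unit vectors $\mathbf e$ of $\Z^d$. Under
the \emph{quenched law} $P_{x,\omega}$, the chain $(X_n)$ starts at $x$ and
steps from $y$ to $y+\mathbf e$ with probability $\omega(y,\mathbf e)$. The
environment has law $\P$, with expectation $\E$, and
$P_x:=\int P_{x,\omega}\,\P(\mathrm d\omega)$ is the \emph{averaged law}. We
make the two standard assumptions.
\begin{itemize}
\item[\bf (IID)] The vectors $\omega(x,\cdot)$, $x\in\Z^d$, are independent and
identically distributed under $\P$.
\item[\bf (UE)] There is $\kappa>0$ such that $\P$-a.s.\
$\omega(x,\mathbf e)\ge\kappa$ for all $x$ and $\mathbf e$.
\end{itemize}
The case of interest is $d\ge2$, although the proofs also cover $d=1$. For
$l\in\mathbb S^{d-1}$, $L\ge0$ and $A\subset\Z^d$ put
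\[
H_L^l:=\inf\{n\ge0: X_n\cdot l>L\},\quad
H_A:=\inf\{n\ge0:X_n\in A\},\quad T_A:=H_{\Z^d\setminus A},
\]
and let $\partial A$ be the set of sites outside $A$ with a nearest neighbour
in $A$.

\begin{definition}[\cite{Szn01,Szn02}]
For $\gamma\in(0,1]$, \emph{condition $(T)_\gamma|l$} means that
\[
\limsup_{L\to\infty}L^{-\gamma}\ln P_0\big(H_{bL}^{-l'}<H_L^{l'}\big)<0
\]
for all $b>0$ and all $l'$ in a neighbourhood of $l$. \emph{Condition $(T)|l$}
is $(T)_1|l$, and \emph{condition $(T')|l$} is the conjunction of the
$(T)_\gamma|l$ over $\gamma\in(0,1)$.
\end{definition}

For $d\ge2$, Sznitman \cite{Szn02} deduced from $(T')$ a law of large numbers
with non-zero velocity and an invariance principle. By a multiscale argument he
showed that $(T')$ is equivalent to a finite-box condition, the \emph{effective
criterion}, and he used this to derive $(T')$ from $(T)_\gamma$ for
$\gamma>1/2$. Drewitz and Ram\'irez enlarged this range of $\gamma$ in
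\cite{DR11}, and to all of $(0,1)$ for $d\ge4$ in \cite{DR12}. The following
two conditions were then introduced in \cite{BDR14}. From now on we fix an
orthonormal basis $l_1=l,l_2,\dots,l_d$ of $\R^d$.

\begin{definition}[\cite{BDR14}]
\emph{Condition $\Pasymp_M|l$} means that
\begin{equation}\label{eq:Pasymp}
\lim_{L\to\infty}L^M P_0\big(H_{bL}^{-l'}<H_L^{l'}\big)=0
\end{equation}
for all $b>0$ and all $l'$ in a neighbourhood of $l$.
\end{definition}

\begin{definition}[\cite{BDR14}]\label{def:Pbox}
Let $c_0:=\exp\{100+4d(\ln\kappa)^2\}$, and for $N>0$ let
\begin{align*}
B&:=\big\{y\in\Z^d: -N/2<y\cdot l<N,\ |y\cdot l_j|<25N^3\ \ \forall\, j\ge2\big\},\\
\widetilde B&:=\big\{y\in\Z^d: N/3\le y\cdot l<N,\ |y\cdot l_j|<N^3\ \ \forall\, j\ge2\big\},\\
\partial_+B&:=\big\{y\in\partial B: y\cdot l\ge N,\ |y\cdot l_j|<25N^3\ \ \forall\, j\ge2\big\}.
\end{align*}
\emph{Condition $\Pbox_M|l$} means that for some $N\ge c_0$,
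\[
\sup_{x\in\widetilde B}P_x\big(X_{T_B}\notin\partial_+B\big)<N^{-M}.
\]
\end{definition}

\begin{theorem}[\cite{BDR14}]\label{thm:BDR}
Under {\rm(IID)} and {\rm(UE)}, if $\Pasymp_M|l$ or $\Pbox_M|l$ holds for some
$M>15d+5$, then so does $(T')|l$.
\end{theorem}

The proof in \cite{BDR14} has three stages. A multiscale renormalisation gives
superpolynomial decay; a second coarse graining turns this into quenched
estimates which verify the effective criterion; and Sznitman's multiscale
theorem then gives $(T')$. This scheme was adapted to elliptic environments by
Campos and Ram\'irez \cite{CR14}, and to mixing environments, with $M>9d$, by
Guerra, Valle and Vares \cite{GVV22}. With a further induction over scales,
Guerra and Ram\'irez \cite{GR20} proved that $(T')$ implies $(T)$. A preprint of
Guerra \cite{Gue20}, again based on multiscale renormalisation, lowers the
degree in the asymptotic condition to $d-1$. Finally, the recent preprint
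\cite{Ope26} derives positive speed for $d\ge 2$ from directional transience
alone; its main theorem concerns the velocity and not the decay of exit
probabilities. None of these results is used below.

\subsection{Main result}

We prove the following statement, which contains Theorem \ref{thm:BDR}.

\begin{theorem}[Polynomial decay implies exponential decay]\label{thm:main}
Assume {\rm(IID)} and {\rm(UE)}, and let $l\in\mathbb S^{d-1}$. Suppose that
$\Pbox_M|l$ holds for some $M\ge5d$, or that $\Pasymp_M|l$ holds for some
$M\ge2d$. Then there are $c,C\in(0,\infty)$ such that for all $l'$ in a
neighbourhood of $l$ and all $L\ge0$,
\begin{equation}\label{eq:main}
P_0\big(H_L^{-l'}<\infty\big)\le Ce^{-cL}.
\end{equation}
In particular, $(T)|l$ and $(T')|l$ hold.
\end{theorem}

Since each $(T)_\gamma|l$ implies $\Pasymp_M|l$ for every $M$, we also recover
the theorem of \cite{GR20}.

\begin{corollary}
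Under {\rm(IID)} and {\rm(UE)}, the conditions $(T)_\gamma|l$,
$\gamma\in(0,1]$, and $\Pasymp_M|l$, $M\ge2d$, are all equivalent.
\end{corollary}

Our contribution is the proof. We have not optimised the exponents, and for
$\Pasymp$ the one in \cite{Gue20} is smaller.

The idea is as follows. Cut $\Z^d$ into cells and maximise the quenched
backtracking probability over each cell. By the maximum principle, a drop of
the resulting function in the forward direction forces a rise towards some
nearby cell, and the rise is much larger than the drop unless the cell is bad.
Following these rises produces one path of cells along which the gains multiply
(Lemma \ref{lem:path}). Since no cell is used twice in the product, it only
remains to see that a path cannot meet too many bad cells. This takes one
geometric series.

To our knowledge, Lemma \ref{lem:path} and its use here are new. The other
ingredients are borrowed. Odds ratios of box exits and their small powers come
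from \cite{Szn02}, where the ratios are maximised over whole cross-sections of
a box rather than followed along a path. The passage from slabs to boxes is a
variant of arguments in \cite{Szn02,BDR14}. Good and bad boxes, and their
splitting into $5^d$ independent families, are used as in \cite{BDR14}. The
geometric series is a first-moment bound of the kind familiar from greedy
lattice animals \cite{CGGK93,Lee97,Mar02}.

\subsection{Some further notation}

Assumptions (IID) and (UE) are in force throughout. Note that
$\kappa\le1/(2d)$, and set
\[
\lambda:=\ln(1/\kappa)\ge\ln(2d),\qquad c_1:=30\cdot5^dd^2\lambda .
\]
We call a pair of real numbers $(u,v)$ \emph{admissible} if $u\ge12d$ and
$v\ge du$. To such a pair we associate the box
\[
U:=\big\{y\in\Z^d: 1-2u<y\cdot l<u,\ |y\cdot l_j|<v\ \ \forall\, j\ge2\big\}
\]
and the probability of not leaving it through the front,
\[
\delta(u,v):=P_0\big(X_{T_U}\cdot l<u\big).
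\]
By (UE), exit times from finite sets are almost surely finite. The steps of our
coarse-grained paths will lie in
\[
S:=\{-2,\dots,2\}^d,\qquad\text{and}\qquad S_+:=\{s\in S: s\cdot \mathbf e_1\ge1\}
\]
is the set of \emph{forward} steps; here $\mathbf e_1=(1,0,\dots,0)$.

\section{Proof of Theorem \ref{thm:main} (Polynomial decay implies exponential decay)}

\subsection{Auxiliary results (Propositions \ref{prop:criterion} and \ref{prop:box})}

The first proposition carries the substance of the argument and is proved in
Section \ref{sec:criterion}.

\begin{proposition}[One box controls backtracking]\label{prop:criterion}
Suppose that some admissible pair $(u,v)$ satisfies
\begin{equation}\label{eq:criterion}
2e^{10}c_1^d\,u^{d+1}v^{d-1}\,\delta(u,v)\le1 .
\end{equation}
Then there are $c,C\in(0,\infty)$ such that \eqref{eq:main} holds for all $l'$
in a neighbourhood of $l$ and all $L\ge0$.
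\end{proposition}

The second one is a comparison of shapes and constants, carried out in Section
\ref{sec:box}.

\begin{proposition}[Choice of the box]\label{prop:box}
If $\Pbox_M|l$ holds with $M\ge5d$, or $\Pasymp_M|l$ holds with $M\ge2d$, then
some admissible pair satisfies \eqref{eq:criterion}.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main} (assuming Propositions
\ref{prop:criterion} and \ref{prop:box})}

The two propositions together give \eqref{eq:main}. Hence for every $b>0$ and
every $l'$ close to $l$,
\[
P_0\big(H_{bL}^{-l'}<H_L^{l'}\big)\le P_0\big(H_{bL}^{-l'}<\infty\big)\le Ce^{-cbL},
\]
so $(T)_\gamma|l$ holds for all $\gamma\in(0,1]$. \qed

\section{Proof of Proposition \ref{prop:criterion} (One box controls backtracking)}
\label{sec:criterion}

\subsection{A deterministic path lemma}

A harmonic function $F$ of a nearest-neighbour chain on $\Z$ satisfies
$F(z)-F(z+1)=\rho(z)\big(F(z-1)-F(z)\big)$, where $\rho(z)$ denotes the odds of
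a step to the left. Iterating this identity gives the classical product
formula. The next lemma is its substitute in $\Z^d$.

\begin{lemma}\label{lem:path}
Let $Z\subset\Z^d$, and let $F:\Z^d\to[0,1]$ have finite support and satisfy
$F(0)>0$. Suppose that for every $z\notin Z$ we are given $z^+\in z+S_+$,
$z^-\in z+S$ and $\rho(z)>0$ such that
\begin{equation}\label{eq:sub}
F(z)-F(z^+)\le\rho(z)\big(F(z^-)-F(z)\big).
\end{equation}
Then there are a path $z_0=0,z_1,\dots,z_n$ with $z_n\in Z$ and a set
$I\subset\{0,\dots,n-1\}$ such that
\begin{enumerate}
\item $z_{i+1}=z_i^-$ for $i\in I$, and $z_{i+1}=z_i^+$ for all other $i<n$;
\item the points $z_i$, $i\in I$, are distinct;
\item $F(0)\le2^n\prod_{i\in I}\rho(z_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the path together with thresholds $0=t_0\le t_1\le\cdots$, in such
a way that the gap $g_i:=F(z_i)-t_i$ stays positive. Thus $g_0=F(0)$. If
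$z_i\in Z$, we stop. Otherwise there are two cases.
\begin{itemize}
\item If $F(z_i)-F(z_i^+)\le g_i/2$, set $z_{i+1}:=z_i^+$ and $t_{i+1}:=t_i$.
Then $g_{i+1}\ge g_i/2$.
\item If $F(z_i)-F(z_i^+)>g_i/2$, put $i$ into $I$ and set $z_{i+1}:=z_i^-$ and
$t_{i+1}:=F(z_i)$. Then $t_{i+1}>t_i$, and \eqref{eq:sub} gives
$g_{i+1}=F(z_i^-)-F(z_i)\ge g_i/(2\rho(z_i))$.
\end{itemize}
Property (a) holds by construction. If $i\in I$ and $j>i$, then
$F(z_j)>t_j\ge t_{i+1}=F(z_i)$, which proves (b).

All the $z_i$ lie in the finite support of $F$. By (b), the second case
therefore occurs only finitely often. From then on each step increases the
first coordinate, so the construction stops at some $z_n\in Z$. Multiplying the
bounds on the gaps yields
\[
1\ge g_n\ge F(0)\,2^{-n}\prod_{i\in I}\rho(z_i)^{-1},
\]
which is (c).
\end{proof}

\subsection{Good and bad cells}

Fix an admissible pair $(u,v)$ satisfying \eqref{eq:criterion}, and set
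\[
K:=3du\lambda,\qquad a:=\frac1{5^dK}\in(0,1).
\]
We rescale space by the linear map
$\Phi(x):=(x\cdot l_1/u,\ x\cdot l_2/v,\dots,x\cdot l_d/v)$ and partition
$\Z^d$ into the \emph{cells}
\[
C_z:=\big\{x\in\Z^d:\Phi(x)\in z+[0,1)^d\big\},\qquad z\in\Z^d.
\]
Each cell is the set of lattice points of a rectangular box whose sides exceed
$\sqrt d$, so it is non-empty. Comparing volumes with the unit cubes centred at
its points gives
\[
|C_z|\le(u+\sqrt d)(v+\sqrt d)^{d-1}\le2^duv^{d-1}.
\]
Every $y\in U\cup\partial U$ has $\|\Phi(y)\|_\infty\le2$. Therefore, for
$x\in C_z$ and $y\in U\cup\partial U$,
\begin{equation}\label{eq:steps}
x+y\in C_{z+s}\ \text{ for some } s\in S,\qquad\text{and } s\in S_+
\text{ if } y\cdot l\ge u .
\end{equation}

Let
\[
q(x):=P_{x,\omega}\big((X_{T_{x+U}}-x)\cdot l<u\big),
\]
so that $\E q(x)=\delta(u,v)$. Call $z\in\Z^d$ \emph{good} if $q(x)\le e^{-9}$
for all $x\in C_z$, and \emph{bad} otherwise. A union bound and Markov's
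inequality give
\begin{equation}\label{eq:bad}
\P(z\text{ is bad})\le\beta:=e^9\,2^duv^{d-1}\delta(u,v).
\end{equation}
By \eqref{eq:steps}, whether $z$ is bad depends only on the environment in the
cells $C_{z+s}$, $s\in S$. Hence these events are independent as $z$ ranges
over any one residue class modulo $5\Z^d$.

Next, choose a unit vector $\mathbf e\in\Z^d$ with
$\mathbf e\cdot l\ge d^{-1/2}$. If $k\ge0$ is an integer with
$k\mathbf e\cdot l<u$, then $k<\sqrt d\,u\le v$ and so $k\mathbf e\in U$. A
walk that keeps stepping in direction $\mathbf e$ thus leaves $U$ through the
front within $2du$ steps. By (UE) and $du\lambda\ge8$, it follows that
$1-q(x)\ge\kappa^{2du}\ge e^{8-K}$ for all $x$. Consequently, for every
$x\in C_z$,
\begin{equation}\label{eq:rho}
\frac{q(x)}{1-q(x)}\le\rho(z):=
\begin{cases}
e^{-8}&\text{if $z$ is good},\\
e^{K-8}&\text{if $z$ is bad}.
\end{cases}
\end{equation}

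Our quenched estimate will involve the random variable
\[
W:=1+\sum_{m\ge1}\ \sum_{y_1,\dots,y_m}\ \prod_{i=1}^m
\exp\Big\{1-\frac a{2d}\|y_i-y_{i-1}\|_1\Big\}\mathbf 1\{y_i\text{ is bad}\}.
\]
Here $y_0:=0$, and the inner sum runs over all sequences of $m$ distinct points
of $\Z^d$ that are congruent to each other modulo $5\Z^d$.

\begin{lemma}\label{lem:W}
One has $\E W\le2$.
\end{lemma}

\begin{proof}
Since $\sum_{j\in\Z}e^{-t|j|}\le1+2/t$ for $t>0$,
\[
\sum_{y\in\Z^d}e^{-a\|y\|_1/(2d)}\le\Big(1+\frac{4d}a\Big)^d
\le\Big(\frac{5d}a\Big)^d=\Big(\frac{c_1u}2\Big)^d .
\]
The indicators in each term of $W$ are independent. We bound their expectations
by \eqref{eq:bad}, drop the restrictions on the $y_i$, and sum over the
increments $y_i-y_{i-1}$. This gives $\E W\le\sum_{m\ge0}\theta^m$ with
\[
\theta:=e\beta\,(c_1u/2)^d=e^{10}c_1^d\,u^{d+1}v^{d-1}\delta(u,v),
\]
and $\theta\le1/2$ by \eqref{eq:criterion}.
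\end{proof}

\subsection{Proof of Proposition \ref{prop:criterion}}

For $l'\in\mathbb S^{d-1}$ let
$w:=(l'\cdot l_1,\ \frac vu\,l'\cdot l_2,\dots,\frac vu\,l'\cdot l_d)$, so that
$x\cdot l'=u\,\Phi(x)\cdot w$. For all $l'$ in a neighbourhood of $l$ one has
$\|w-\mathbf e_1\|_1\le1/8$. Fix such an $l'$. Then $\|w\|_1\le9/8$, and
\begin{equation}\label{eq:drift}
s\cdot w\ge\tfrac34\quad\text{for } s\in S_+,\qquad
s\cdot w\ge-\tfrac94\quad\text{for } s\in S .
\end{equation}
Let $L\ge4u$ and $r:=L/u-4\ge0$. We will show that in every environment
satisfying the bound in (UE),
\begin{equation}\label{eq:quenched}
P_{0,\omega}\big(H_L^{-l'}<\infty\big)\le e^{-2ar}\,W .
\end{equation}
By Lemma \ref{lem:W}, averaging then gives
$P_0(H_L^{-l'}<\infty)\le2e^{8a}e^{-2aL/u}$. This bound is trivially true for
$L<4u$ as well, so \eqref{eq:quenched} implies the proposition.

\medskip\noindent\emph{Step 1: the maximum principle.}
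Let $\Lambda\subset\Z^d$ be finite, and define
\[
A:=\{x\in\Z^d:x\cdot l'<-L\},\qquad Z:=\{z\in\Z^d:z\cdot w<-r\},
\]
\[
h(x):=P_{x,\omega}(H_A<T_\Lambda),\qquad F(z):=\max_{x\in C_z}h(x).
\]
As $\Lambda\uparrow\Z^d$, the number $h(0)$ increases to the left-hand side of
\eqref{eq:quenched}. Since $h(0)\le F(0)$, it suffices to prove
$F(0)\le e^{-2ar}W$, and we may assume $F(0)>0$. The function $h$ vanishes
outside $\Lambda$ and is harmonic for the walk on $\Lambda\setminus A$. Thus $F$
has finite support, and $h$ is subharmonic outside $A$.

Let $z\notin Z$, and choose $x\in C_z$ with $h(x)=F(z)$. For $y\in U$ we have
$\|\Phi(x+y)-z\|_\infty\le3$, whence
$(x+y)\cdot l'\ge u(-r-27/8)\ge-L$. So $x+U$ does not meet $A$. Let $z^+$
maximise $F$ over $z+S_+$, and let $z^-$ maximise $F$ over $z+S$. Optional
stopping and \eqref{eq:steps} give
\[
F(z)=h(x)\le E_{x,\omega}\big[h(X_{T_{x+U}})\big]\le(1-q(x))F(z^+)+q(x)F(z^-),
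\]
that is,
\[
F(z)-F(z^+)\le\frac{q(x)}{1-q(x)}\big(F(z^-)-F(z)\big).
\]
As $0\in S$, we have $F(z^-)\ge F(z)$. Hence \eqref{eq:sub} holds with the
function $\rho$ from \eqref{eq:rho}.

\medskip\noindent\emph{Step 2: the path.}
Take $z_0,\dots,z_n$ and $I$ from Lemma \ref{lem:path}. Since $z_n\in Z$,
property (a) and \eqref{eq:drift} imply
\[
-r>z_n\cdot w\ge\tfrac34(n-|I|)-\tfrac94|I|=\tfrac34n-3|I|,
\]
and therefore $8|I|\ge2n+2r$. Let $k$ be the number of $i\in I$ for which $z_i$
is bad. By property (c),
\begin{equation}\label{eq:F0}
F(0)\le2^ne^{-8|I|+Kk}\le e^{-2r-n+Kk}.
\end{equation}

\medskip\noindent\emph{Step 3: comparison with $W$.}
By property (b), these $k$ bad points are distinct. Some residue class modulo
$5\Z^d$ contains $m\ge5^{-d}k=aKk$ of them. List them as $y_1,\dots,y_m$ in the
order of their indices along the path, and put $y_0:=0$. Every step of the path
has $1$-norm at most $2d$, so $\sum_{i=1}^m\|y_i-y_{i-1}\|_1\le2dn$. Using
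$F(0)\le1$, $a<1$ and \eqref{eq:F0}, we conclude that
\[
F(0)\le F(0)^a\le e^{-2ar}e^{m-an}
\le e^{-2ar}\prod_{i=1}^m\exp\Big\{1-\frac a{2d}\|y_i-y_{i-1}\|_1\Big\}
\le e^{-2ar}W,
\]
because the product is one of the terms of $W$ (the term $1$ if $m=0$). This
proves \eqref{eq:quenched}. \qed

\section{Proof of Proposition \ref{prop:box} (Choice of the box)}\label{sec:box}

\subsection{The finite-box condition}

Assume $\Pbox_M|l$ with $M\ge5d$, and let $N\ge c_0$ be as in Definition
\ref{def:Pbox}. From $\lambda\ge\ln(2d)$ we get $\ln5\le\frac72\lambda^2$ and
$\ln(d^2\lambda)\le3\lambda\le\frac12\lambda^2+\frac92$. Therefore
\[
\ln(13c_1)=\ln390+d\ln5+\ln(d^2\lambda)\le11+4d\lambda^2\le\ln N .
\]
In particular $N\ge13c_1\ge1000d^2$, and the pair $u:=N/2$, $v:=26N^3$ is
admissible.

Choose $x\in\Z^d$ within Euclidean distance $\sqrt d/2\le N/20$ of
$\frac25Nl$. Then $0.35N\le x\cdot l\le0.45N$ and $|x\cdot l_j|\le N/20$ for
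$j\ge2$. It follows that $x\in\widetilde B$, that
\[
\{y\in B:(y-x)\cdot l<u\}\subset x+U,
\]
and that $(y-x)\cdot l\ge u$ for all $y\in\partial_+B$. So a walk from $x$ which
leaves $B$ through $\partial_+B$ reaches the half-space
$\{y:(y-x)\cdot l\ge u\}$, and stays in $x+U$ at all earlier times. By
translation invariance, $\delta(u,v)<N^{-M}$. Since $2e^{10}\le N$, the
left-hand side of \eqref{eq:criterion} is at most
\[
2e^{10}(13c_1)^dN^{4d-2-M}\le N^{5d-1-M}\le1 .
\]

\subsection{The asymptotic condition}

Assume $\Pasymp_M|l$ with $M\ge2d$. Fix $\eta\in(0,1/d]$ so small that
\eqref{eq:Pasymp} holds, with $b=1/3$, for the direction of each vector in
\[
V:=\{l\}\cup\{l\pm\eta l_j:2\le j\le d\}.
\]
For $u\ge12d$ put $v:=2u/\eta$; this pair is admissible. For $f\in V$, let
$G_f$ be the event that $X_n\cdot f$ falls below $-u$ before it exceeds $3u$.
Applying \eqref{eq:Pasymp} with $l'=f/\|f\|_2$ and $L=3u/\|f\|_2$ gives
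$P_0(G_f)=o(u^{-M})$ as $u\to\infty$.

We claim that one of the $G_f$ occurs whenever $X_{T_U}\cdot l<u$. Indeed, in
that case $X_n\cdot l<u$ for all $n\le T_U$. If $X_{T_U}\cdot l\le1-2u$, then
$G_l$ occurs. Otherwise $|X_{T_U}\cdot l_j|\ge v$ for some $j\ge2$, so one of
the two numbers $X_n\cdot(l\pm\eta l_j)$ is below $u-\eta v=-u$ at time
$n=T_U$. Consider the first time at which one of them is below $-u$. At all
earlier times both are at least $-u$ and their sum is less than $2u$, so both
are less than $3u$. Hence $G_{l+\eta l_j}$ or $G_{l-\eta l_j}$ occurs, which
proves the claim.

Thus $\delta(u,v)=o(u^{-M})$, and the left-hand side of \eqref{eq:criterion} is
$o(u^{2d-M})$. It is therefore at most $1$ for $u$ large enough. \qed

\end{document}
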